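\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\title{A $(25/8+\eps)$-Approximation for Vehicle Routing\\with Nonuniform Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the heterogeneous traveling salesman problem (HetTSP), vehicles of different speeds leave a common depot, visit all clients of a metric space, and return. The goal is to have the last vehicle back as early as possible. For every fixed $\eps>0$, we give a deterministic $(25/8+\eps)$-approximation algorithm. The best previous factor was $6$, due to Li. For the heterogeneous capacitated vehicle routing problem (HetCVRP), we obtain $33/8+\eps$ with split deliveries and $41/8+\eps$ with unsplit deliveries, in place of $7.965$ and $9.743$.

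The algorithm computes one tour that is short in all the metrics obtained by contracting a ball around the depot, and divides it by a savings rule. The same metrics give a $2.47$-approximation for any number $k$ of equally fast vehicles. For $k\ge34$, this improves the factor $5/2-1/k$ of Frederickson, Hecht and Kim.
\end{abstract}

\section{Introduction}
\subsection{Model}

We use the formulations of \citet{GMNR} and \citet{Li}. An instance has a finite metric space $(V,d)$, a depot $r\in V$, clients $V^\circ=V\setminus\{r\}$, and $k$ vehicles with speeds $s_1\ge\dots\ge s_k>0$. A \emph{tour} leaves $r$, visits distinct clients, and returns to $r$; it may be empty. A \emph{route} is a sequence of tours. If vehicle $i$ receives a route of total length $L_i$, the \emph{makespan} is $\max_i L_i/s_i$. All three problems below minimize the makespan.

\paragraph{Heterogeneous traveling salesman problem.}
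In HetTSP, each route is one tour, and every client must be visited. The optimum is $\OPT_{\mathrm{HetTSP}}$.

\paragraph{Capacitated setting.}
In HetCVRP, client $v$ has a demand $q_v\in(0,Q]$, and a tour delivers at most $Q$ units. The \emph{split-delivery} version lets several tours share a demand, whereas the \emph{unsplit-delivery} version does not. Their optima satisfy $\OPT_{\mathrm{SD}}\le\OPT_{\mathrm{UD}}$.

\subsection{Related work}

For equal speeds, HetTSP is the min--max $k$-TSP. \citet{FHK} cut an $\alpha$-approximate traveling salesman tour into $k$ parts and obtained the factor $\alpha+1-1/k$. The Christofides--Serdjukov algorithm \citep{Christofides,Serdjukov} gives $\alpha=3/2$, and \citet{KKO} lowered this by a very small constant. We know of no earlier improvement on $\alpha+1-1/k$ for general metrics and arbitrary $k$.

\citet{GMNR} gave the first constant factors for nonuniform speeds. \citet{Li} reduced them to $6$ for HetTSP, $\frac92+2\sqrt3$ for split deliveries, and $\frac{11}2+3\sqrt2$ for unsplit deliveries. These are the best earlier bounds known to us. Li partitions the clients into layers by their distance from the depot, builds a separate tour for each layer, and allocates the concatenation in order. We follow Li in treating capacity as an additive term, using the tour splitting of \citet{HRK} and \citet{AG87,AG90}.

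Several other ingredients have earlier sources. The Level-Prim tree of \citet{GMNR} already contracts the vertices near the depot. Merging tours in order of their savings is the heuristic of \citet{CW}, to which we add a threshold. Assigning the longest job first is classical for machines of different speeds \citep{GIS}. Section~\ref{sec:profile} draws on work about optimization with several budgets: guessing expensive elements \citep{GZ}, exchanging edges between spanning trees \citep{CVZ10}, and breaking long alternating cycles of matchings \citep{CVZ11}. We need to keep every vertex matched and to handle a nonconstant number of budgets, so we prove the required statement in full.

\subsection{Our results}

Let $\ALG$ be the makespan of the returned solution. In each theorem, $\eps>0$ is an arbitrary fixed constant, and the algorithm is deterministic and runs in polynomial time.

\begin{theorem}[HetTSP]\label{thm:tsp}
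HetTSP has an algorithm with $\ALG\le(\frac{25}8+\eps)\OPT_{\mathrm{HetTSP}}$.
\end{theorem}

\begin{theorem}[Split-delivery HetCVRP]\label{thm:sd}
Split-delivery HetCVRP has an algorithm with $\ALG\le(\frac{33}8+\eps)\OPT_{\mathrm{SD}}$.
\end{theorem}

\begin{theorem}[Unsplit-delivery HetCVRP]\label{thm:ud}
Unsplit-delivery HetCVRP has an algorithm with $\ALG\le(\frac{41}8+\eps)\OPT_{\mathrm{SD}}\le(\frac{41}8+\eps)\OPT_{\mathrm{UD}}$.
\end{theorem}

\begin{theorem}[Equal speeds]\label{thm:equal}
HetTSP with equal speeds has an algorithm with
\[
\ALG\le\Bigl(\frac{22}9+\frac5{6k-3}+\eps\Bigr)\OPT_{\mathrm{HetTSP}}.
\]
Together with the algorithm of \citet{FHK}, this gives a $2.47$-approximation for all $k$.
\end{theorem}

\begin{table}[htb]
\centering
\caption{Earlier and new guarantees. The first three earlier bounds are from \citet{Li}, and the last is from \citet{FHK}.}
\begin{tabular}{@{}lll@{}}
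\toprule
Problem & Earlier & New\\
\midrule
HetTSP & $6$ & $3.125+\eps$\\
Split-delivery HetCVRP & $7.965$ & $4.125+\eps$\\
Unsplit-delivery HetCVRP & $9.743$ & $5.125+\eps$\\
HetTSP, equal speeds & $5/2-1/k$ & $\min\{5/2-1/k,\ 2.47\}$\\
\bottomrule
\end{tabular}
\end{table}

The first three factors tend to $3+\eps$, $4+\eps$ and $5+\eps$ as the number of fastest vehicles grows (Remark~\ref{rem:many}). The natural goal is to reach the classical factor $5/2$ for arbitrary speeds. We do not achieve this.

\subsection{Techniques}

\paragraph{One tour for all speeds.}
Separate tours for separate layers can charge an optimal route once for each layer that it visits. We use a single tour instead. Scale the speeds so that vehicle $i$ travels at most $s_i$ in an optimal solution, and let $d_t$ be the distance after contracting the ball of radius $t/2$ around the depot. The optimal routes have total $d_t$-length at most $G(t)=\sum_i(s_i-t)_+$, where $x_+=\max\{x,0\}$. We look for a tour of $d_t$-length about $\frac32G(t)$ for every $t$ at once.

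A spanning tree of $d_t$-length at most $G(t)$ for all $t$ always exists. Parity correction is harder. Each optimal tour offers two matchings, and which of them is cheaper depends on $t$. A balancing argument on groups of four vehicles chooses them consistently, at the price of the term $1/8$. A local search then finds a tree and a matching that nearly meet these bounds.

\paragraph{From the tour to the vehicles.}
A savings rule divides the tour so that, for every $t$, the parts longer than $3t$ have total length at most twice the $d_t$-length of the tour, which is about $3G(t)$. We allocate the parts from longest to shortest, allowing vehicle $i$ a length of about $3s_i$. If a part of length $3t$ fits nowhere, the vehicles already carry more than $\sum_i(3s_i-3t)_+=3G(t)$ in parts at least as long. Up to the error terms, this is a contradiction.

\subsection{Organization}
Section~\ref{sec:prelim} defines the contracted distances, and Section~\ref{sec:alg} describes the algorithm. Section~\ref{sec:bounds} proves the length bounds. Section~\ref{sec:profile} shows how to compute the tree and the matching. Section~\ref{sec:main} proves the four theorems, and Section~\ref{sec:time} bounds the running time.

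\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $n=|V^\circ|\ge1$. The \emph{level} of a vertex $v$ is $p(v)=2d(r,v)$, and $P=\max_vp(v)>0$. For an edge $e=uv$, put
\[
p(e)=\max\{p(u),p(v)\},\qquad g(e)=d(r,u)+d(r,v)-d(u,v).
\]
We call $g(e)$ the \emph{saving} of $e$. The triangle inequality gives $0\le g(e)\le\min\{p(u),p(v)\}$ and $d(e)\le p(e)$. The cost of a walk or an edge multiset counts edges with multiplicity.

For $T\subseteq V^\circ$, a \emph{$T$-matching} is a set of edges on $T\cup\{r\}$ in which every vertex of $T$ has degree one. The degree of $r$ is unrestricted.

\subsection{Contracted distances}
For $t\ge0$, let $h_t(v)=\frac12(p(v)-t)_+$ and
\[
d_t(u,v)=\min\{d(u,v),\ h_t(u)+h_t(v)\}.
\]
Since $|h_t(u)-h_t(v)|\le d(u,v)$, each $d_t$ satisfies the triangle inequality. Shortcutting a walk therefore increases none of its $d_t$-lengths. Also $d_0=d$, $d_t(v,r)=h_t(v)$, and $d_t$ is nonincreasing in $t$. We call $t\mapsto d_t(X)$ the \emph{profile} of an edge multiset $X$.

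For $e=uv$, the two terms of the minimum agree at $t=g(e)$. Hence
\begin{equation}\label{eq:dt}
d_t(e)=h_t(u)+h_t(v)-(g(e)-t)_+ .
\end{equation}
In particular, $d_t(e)=d(e)$ for $t\le g(e)$, and $d_t(e)=0$ for $t\ge p(e)$. Moreover,
\begin{equation}\label{eq:dtfacts}
d(e)\le d_t(e)+t,\qquad 2d_t(e)\ge\bigl(p(e)-\max\{g(e),t\}\bigr)_+ .
\end{equation}

\begin{lemma}[Profile of a tour]\label{lem:route}
A tour of length at most $s$ has $d_t$-length at most $(s-t)_+$.
\end{lemma}
\begin{proof}
If no client of the tour has level above $t$, its $d_t$-length is zero. Otherwise, let $u$ be the first such client. The part of the tour before $u$ has length at least $p(u)/2$ and $d_t$-length at most $(p(u)-t)/2$, so it loses at least $t/2$. The same holds for the part after the last such client. On the remaining edges, $d_t\le d$.
\end{proof}

\subsection{Classical tour splitting}
Set $\lambda=0$ for HetTSP, $\lambda=1$ for split deliveries, and $\lambda=2$ for unsplit deliveries. In the capacitated problems, write $R(X)=\frac1Q\sum_{v\in X}q_vp(v)$ for $X\subseteq V^\circ$. We use the following classical result; the constructions are recalled in \citet[Appendix~A]{Li}.

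\begin{lemma}[\citealp{HRK,AG87,AG90}]\label{lem:split}
Let $\lambda\in\{1,2\}$, and let $C$ be a tour with client set $X$. One can compute in polynomial time tours of total length at most $d(C)+\lambda R(X)$ that deliver all demands in $X$ and carry at most $Q$ each. No demand is split if $\lambda=2$. Each of these tours visits a subsequence of the clients of $C$, and so has length at most $d(C)$.
\end{lemma}

\section{The algorithm}\label{sec:alg}
Fix $0<\eps\le1/10$, and put $\rho=25/8+\lambda+60\eps$.

\subsection{Tentative makespans and target profiles}
Let $\OPT$ be $\OPT_{\mathrm{HetTSP}}$ if $\lambda=0$, and $\OPT_{\mathrm{SD}}$ otherwise. Then $P/s_1\le\OPT\le nP/s_1$, because the fastest vehicle can serve the clients one at a time. We try $\tau=(1+\eps)^jP/s_1$ for $j=0,1,\dots$, up to the first value that is at least $nP/s_1$. One of these satisfies $\OPT\le\tau\le(1+\eps)\OPT$.

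For each $\tau$, we multiply all speeds by $\tau$ and keep the name $s_i$ for the result. Define
\begin{gather}
S(t)=\sum_{i:\,s_i>t}s_i,\qquad G(t)=\sum_i(s_i-t)_+,\notag\\
K(t)=\frac12\sum_{i\le3:\,s_i>t}s_i+\frac12\sum_{i\ge4}(s_i-t)_++\frac{S(t)}{16}
\ \le\ \frac{G(t)}2+\frac{3t}2+\frac{S(t)}{16}.\label{eq:K}
\end{gather}
The functions $G$ and $K$ are the target profiles for the tree and the matching.

\subsection{Constructing the tour}
The following proposition is proved in Section~\ref{sec:profile}.

\begin{proposition}[Approximating a profile]\label{prop:profile}
Let $\cF$ be the family of spanning trees on $V$, or the family of $T$-matchings for a given $T\subseteq V^\circ$. Let $Z\colon[0,\infty)\to[0,\infty)$ be an explicitly given, nonincreasing, right-continuous, piecewise linear function. One can compute in polynomial time a list of members of $\cF$ with the following property. If some $X^\circ\in\cF$ has $d_t(X^\circ)\le Z(t)$ for all $t\ge0$, then some $X$ in the list has
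\[
d_{(1+\eps)^2t}(X)\le(1+6\eps)Z(t)+2\eps P\qquad\text{for all }t\ge0.
\]
\end{proposition}

Apply the proposition to spanning trees with $Z=G$. For each listed tree $F$, apply it to $T$-matchings with $Z=K$, where $T$ is the set of clients of odd degree in $F$. For each listed matching $J$, the multigraph $F\uplus J$ is connected and has even degree at every client, hence also at $r$. Shortcut an Euler traversal of it to a tour $H=(r,v_1,\dots,v_n,r)$.

\subsection{The savings rule}\label{sec:savings}
Begin with the $n$ tours $(r,v_j,r)$. Examine the edges $e=v_jv_{j+1}$ in nonincreasing order of saving. When $e$ is examined, some current tour ends with $v_j$ and another begins with $v_{j+1}$. If their lengths are $b$ and $b'$, joining them through $e$ gives a tour of length $b+b'-g(e)$. Join them if
\begin{equation}\label{eq:rule}
b+b'-g(e)\le3g(e),
\end{equation}
and reject $e$ otherwise. The final tours are called \emph{pieces}.

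\subsection{The complete algorithm}
For every $\tau$ and every tour $H$ constructed for it, do the following.
\begin{enumerate}
\item Divide $H$ into pieces by the savings rule.
\item If $\lambda>0$, apply Lemma~\ref{lem:split} to each piece, and call the resulting tours \emph{trips}. If $\lambda=0$, the trips are the pieces.
\item Take the trips in nonincreasing order of length. Give each to any vehicle $i$ whose total length then remains at most $\rho s_i$. If there is no such vehicle, discard this attempt.
\item If $\lambda=0$, concatenate and shortcut the trips of each vehicle into one tour.
\end{enumerate}
Return the completed solution with the smallest makespan under the original speeds. Every completed attempt is feasible and has makespan at most $\rho\tau$.

\section{Length bounds}\label{sec:bounds}

\subsection{Bounds from a fixed feasible solution}
Suppose that $\tau\ge\OPT$, and fix a solution of makespan $\OPT$. With the scaled speeds, the route of vehicle $i$ has length at most $s_i$. In particular, $P\le s_1$. Assign each client to one vehicle that visits it, and shortcut the route of vehicle $i$ to a tour $O_i$ on its assigned clients.

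\begin{lemma}[Tree and demand bounds]\label{lem:tree}
Some spanning tree has $d_t$-length at most $G(t)$ for all $t\ge0$. If $\lambda>0$, then $R(\{v:p(v)>t\})\le S(t)$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Delete the last edge of every nonempty $O_i$. The remaining edges form a spanning tree, and Lemma~\ref{lem:route} bounds its profile.

The second claim follows the argument of \citet[Lemma~4.2]{Li}. A tour of length $L$ in the fixed solution delivers at most $Q$ units, all to clients of level at most $L$. It therefore accounts for at most $L$ in $R$. Clients of level above $t$ are visited only by vehicles with $s_i>t$, whose routes have total length at most $S(t)$.
\end{proof}

\subsection{Simultaneous parity correction}

\begin{lemma}[Matching bound]\label{lem:matching}
For every $T\subseteq V^\circ$, some $T$-matching has $d_t$-length at most $K(t)$ for all $t\ge0$.
\end{lemma}
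\begin{proof}
Shortcut $O_i$ to its clients in $T$, and put the edges of the resulting tour alternately into sets $M_i^+$ and $M_i^-$. Each of these clients has degree one in both sets. Choosing one of the two sets for every $i$ therefore gives a $T$-matching. The profiles $a_i^\pm(t)=d_t(M_i^\pm)$ are continuous and nonincreasing, and Lemma~\ref{lem:route} gives
\begin{equation}\label{eq:two}
a_i^+(t)+a_i^-(t)\le(s_i-t)_+ .
\end{equation}
For $i\le3$, choose the set of smaller $d$-length. Its profile is at most $s_i/2$ and vanishes for $t\ge s_i$. This accounts for the first term of $K$.

For $i\ge4$ and $0\le t\le s_i$, define
\[
f_i(t)=\max_{0\le u\le t}\bigl(a_i^+(u)+u\bigr).
\]
The function $f_i$ is nondecreasing, and it is $1$-Lipschitz because $a_i^+$ is nonincreasing. Clearly $a_i^+(t)\le f_i(t)-t$. For $u\le t$, we have $a_i^-(t)\le a_i^-(u)\le s_i-u-a_i^+(u)$ by \eqref{eq:two}. Thus $a_i^-(t)\le s_i-f_i(t)$. These two bounds force $f_i(s_i)=s_i$.

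Put $\psi_i(t)=2f_i(t)-s_i-t$ for $t\le s_i$, and $\psi_i(t)=0$ for $t\ge s_i$. Then $\psi_i$ is $1$-Lipschitz, and
\begin{equation}\label{eq:psi}
a_i^\pm(t)\le\tfrac12\bigl((s_i-t)_+\pm\psi_i(t)\bigr)\qquad(t\ge0).
\end{equation}

We choose the signs separately in each group $\{4j,\dots,4j+3\}$, $j\ge1$, setting $\psi_i=0$ for $i>k$. For signs $\chi_i\in\{-1,1\}$, let $D_j=\sum_{i=4j}^{4j+3}\chi_i\psi_i$. This function vanishes on $[s_{4j},\infty)$.

A sum of four independent uniform signs has expected absolute value $3/2$. By convexity, the expectation is at most $3/2$ when the signs are multiplied by coefficients in $[-1,1]$. Hence, for uniform signs, $\mathbb E|D_j'(t)|\le3/2$ for almost every $t$. Some choice of signs therefore gives $D_j$ total variation at most $\frac32s_{4j}$. Such a function cannot take both a value above $s_{4j}/2$ and a value below $-s_{4j}/2$, since it must afterwards return to zero. After reversing all four signs if necessary, we have $D_j\le s_{4j}/2$ everywhere.

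Since $s_{4j}$ is at most the average of $s_{4j-3},\dots,s_{4j}$,
\[
\sum_jD_j(t)\le\frac12\sum_{j:\,s_{4j}>t}s_{4j}\le\frac{S(t)}8 .
\]
Summing \eqref{eq:psi} with the chosen signs gives the other two terms of $K$.
\end{proof}

\subsection{The length of the long pieces}

The next lemma holds for every tour $H$ through all clients.

\begin{lemma}[Savings rule]\label{lem:savings}
For every $t\ge0$, the pieces longer than $3t$ have total length at most $2d_t(H)$, and all their clients have level above $t$.
\end{lemma}
\begin{proof}
A tour is at least as long as the level of any of its clients. In \eqref{eq:rule} we thus have $b,b'\ge g(e)$, so the joined tour is at least as long as each of its two parts.

Consider the moment when all edges of saving above $t$, and no others, have been examined. Every later join produces a tour of length at most $3t$. The pieces longer than $3t$ are therefore exactly the tours longer than $3t$ at this moment.

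Divide $v_1,\dots,v_n$ into \emph{runs} by deleting the edges of saving at most $t$. Each current tour lies within one run. By \eqref{eq:dt},
\[
d_t(H)=\sum_{j=1}^n(p(v_j)-t)_+-\sum_{j=1}^{n-1}\bigl(g(v_jv_{j+1})-t\bigr)_+ .
\]
The right side is a sum of contributions of the runs. Each contribution is nonnegative, because $g(v_jv_{j+1})\le p(v_{j+1})$.

Take a run that contains a tour longer than $3t$. All its clients have level above $t$: either the run is a single client of level above $3t$, or each client meets an edge of saving above $t$. Let $b_1,\dots,b_m$ be the lengths of the current tours of the run, in order. Let $g_1,\dots,g_{m-1}$ be the savings of the rejected edges between them. Every $b_a$ exceeds $t$, and the run contributes
\[
\mu=\sum_ab_a-\sum_ag_a-t .
\]
Tours only grow, so the rejections give $b_a+b_{a+1}>4g_a$. Hence $4\sum_ag_a\le2\sum_ab_a-b_1-b_m$, which also holds for $m=1$. It follows that
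\[
2\mu\ge\sum_ab_a+\frac{b_1+b_m}2-2t .
\]
If $b_1$ and $b_m$ both exceed $3t$, then $2\mu\ge\sum_ab_a$. Otherwise, $\sum_ab_a\ge t+\sum_{a:\,b_a>3t}b_a$, and we still have $(b_1+b_m)/2\ge t$. In both cases $2\mu\ge\sum_{a:\,b_a>3t}b_a$. Summing over these runs proves the lemma.
\end{proof}

\section{Trees and matchings with a prescribed profile}\label{sec:profile}
This section proves Proposition~\ref{prop:profile}. We use a local search that can meet many budgets at once, provided that its moves are small compared with the budgets.

\subsection{Local search}

\begin{lemma}[Meeting several budgets]\label{lem:search}
Let $\cF'$ be a family of edge sets. For $j$ in a finite index set, let $c_j$ be a nonnegative edge cost, and let $B_j>0$ and $L_j\ge0$ satisfy $\sum_jL_j/B_j\le\eps^2/4$. Assume the following.
\begin{enumerate}
\item[(a)] Some member of $\cF'$ has $c_j$-cost at most $B_j$ for all $j$.
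\item[(b)] Any nonnegative combination of the $c_j$ can be minimized over $\cF'$ in polynomial time.
\item[(c)] Given $X,Y\in\cF'$, one can compute in polynomial time $X_1,\dots,X_m\in\cF'$, with $m\le n$, such that the differences $\Delta_{aj}=c_j(X_a)-c_j(X)$ satisfy, for all $j$,
\[
\sum_a\Delta_{aj}\le(1+\eps)c_j(Y)-(1-\eps)c_j(X),\qquad
\sum_a\Delta_{aj}^2\le L_j\bigl(c_j(X)+c_j(Y)\bigr).
\]
\end{enumerate}
Then one can find in polynomial time $X\in\cF'$ with $c_j(X)\le(1+4\eps)B_j$ for all $j$.
\end{lemma}
\begin{proof}
Put $\kappa=(1+\eps)/(1-\eps)$ and $\ell_j=L_j/B_j$. For the current $X$, write
\[
x_j=c_j(X)/B_j,\qquad y_j=(x_j-\kappa)_+,\qquad\Psi(X)=\sum_jy_j^2 .
\]
If $\Psi(X)<\eps^2$, then $x_j\le\kappa+\eps\le1+4\eps$ for all $j$, and we stop.

Otherwise, find $Y$ minimizing $\sum_j(2(1+\eps)y_j+\ell_j)x_j'$, where $x_j'=c_j(Y)/B_j$. By (a), the minimum is at most $\sum_j(2(1+\eps)y_j+\ell_j)$. Apply (c) and the inequality $(z+w)_+^2\le z_+^2+2z_+w+w^2$. With $\Psi=\Psi(X)$, we get
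\begin{align*}
\sum_a\bigl(\Psi(X_a)-\Psi\bigr)
&\le\sum_j\Bigl[2y_j\bigl((1+\eps)x_j'-(1-\eps)x_j\bigr)+\ell_j(x_j+x_j')\Bigr]\\
&\le\sum_j\Bigl[2y_j\bigl(1+\eps-(1-\eps)x_j\bigr)+\ell_j(x_j+1)\Bigr]\\
&\le-2(1-\eps)\Psi+\frac{\eps^2}4\bigl(1+\kappa+\sqrt\Psi\bigr)\ \le\ -\Psi .
\end{align*}
The third step uses $x_j=\kappa+y_j$ when $y_j>0$, and $x_j\le\kappa+\sqrt\Psi$ in general. The last step uses $\Psi\ge\eps^2$ and $\eps\le1/10$.

Thus some $X_a$ has $\Psi(X_a)\le(1-1/n)\Psi$, and we move to it. Starting from any $X_0\in\cF'$, the search stops after $O(n\log(2+\Psi(X_0)/\eps^2))$ steps.
\end{proof}

\subsection{Choosing the budgets}
Let $Z$ and $X^\circ$ be as in Proposition~\ref{prop:profile}. A member of $\cF$ has at most $n$ edges, each of length at most $P$, and its profile vanishes from $P$ on. After lowering $Z$, we may thus assume that $Z\le nP$ and that $Z(t)=0$ for $t\ge P$. Set
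\[
B_j=\eps P(1+\eps)^j,\qquad t_j=\min\{t\ge0:Z(t)\le B_j\},\qquad c_j=d_{t_j},
\]
for $j=0,1,\dots$, up to the first $j$ with $B_j\ge nP$. Then $c_j(X^\circ)\le B_j$ for all $j$.

For $t\ge0$, let $j(t)$ be the least $j$ with $B_j\ge Z(t)$. We have $t_{j(t)}\le t$ and $B_{j(t)}\le(1+\eps)Z(t)+\eps P$. Consequently,
\begin{equation}\label{eq:enough}
c_{j(t)}(X)\le(1+4\eps)B_{j(t)}\quad\Longrightarrow\quad d_t(X)\le(1+6\eps)Z(t)+2\eps P .
\end{equation}

Put $\delta=\eps^7$ and
\[
\theta=\max\bigl\{\delta P,\ \min\{t\ge0:Z(t)\le P/\delta\}\bigr\}.
\]
Then $\delta P\le\theta\le P$ and $d_\theta(X^\circ)\le P/\delta$. We also have
\begin{equation}\label{eq:sums}
\sum_j\frac{\delta P}{B_j}\le\frac{2\delta}{\eps^2},\qquad
\sum_{j:\,t_j<\theta}\frac{\theta}{B_j}\le\frac{2\delta}{\eps^2}.
\end{equation}
The first sum is geometric, and it bounds the second when $\theta=\delta P$. When $\theta>\delta P$, the condition $t_j<\theta$ gives $B_j\ge Z(t_j)>P/\delta$, so the second sum is at most $\delta(1+\eps)/\eps$.

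Below, to \emph{guess} an object means to try all possibilities. Each guess contributes at most one member to the list. We abandon a guess if a required tree or matching does not exist, or if a search step fails to reduce $\Psi$ by the factor $1-1/n$.

\subsection{Spanning trees}
At most $\delta^{-2}$ edges of $X^\circ$ have $d_\theta$-length above $\delta P$. Guess this set $E^\circ$. Let $\cF'$ consist of the spanning trees whose edges of $d_\theta$-length above $\delta P$ are exactly $E^\circ$. Conditions (a) and (b) of Lemma~\ref{lem:search} hold for this family.

By \eqref{eq:dtfacts}, an edge outside $E^\circ$ in such a tree has $c_j$-cost at most $L_j$, where $L_j=\delta P$ if $t_j\ge\theta$, and $L_j=\delta P+\theta$ otherwise. By \eqref{eq:sums}, $\sum_jL_j/B_j\le4\eps^5\le\eps^2/4$.

For spanning trees $X$ and $Y$, there is a bijection $f\colon X\setminus Y\to Y\setminus X$ such that every $X-e+f(e)$ is a spanning tree \citep{Brualdi}. It can be found by bipartite matching. If $X,Y\in\cF'$, then all these trees lie in $\cF'$. Their cost differences sum to $c_j(Y)-c_j(X)$, and
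\[
\bigl(c_j(f(e))-c_j(e)\bigr)^2\le L_j\bigl(c_j(e)+c_j(f(e))\bigr).
\]
This proves (c). Lemma~\ref{lem:search} and \eqref{eq:enough} now give Proposition~\ref{prop:profile} for trees, since $d_{(1+\eps)^2t}\le d_t$.

\subsection{Matchings}
For matchings, we handle the levels above $\theta$ by guessing and use local search for the rest.

\paragraph{High levels.}
Say that an edge $e$ \emph{crosses} a number $x$ if $g(e)\le x<p(e)$. Let $N(x)$ count the edges of $X^\circ$ that cross $x$. By \eqref{eq:dtfacts},
\[
\int_\theta^\infty N(x)\,dx\le2d_\theta(X^\circ)\le2P/\delta .
\]
Let $A$ be the least positive integer with $(1+\eps)^{A-1}\theta\ge P$. Since $\theta\ge\delta P$, we have $A=O(\eps^{-1}\log(1/\eps))$. For $a=1,\dots,A$, the interval $[(1+\eps)^{a-1}\theta,(1+\eps)^a\theta)$ has length at least $\eps\delta P$. It therefore contains a number $\theta_a$ with $N(\theta_a)\le2/(\eps\delta^2)$. Since $N$ is a right-continuous step function, we may take $\theta_a$ to be the left end of the interval, a level, or a saving.

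Guess the numbers $\theta_a$ and the set $E^\circ$ of edges of $X^\circ$ that cross at least one of them. Note that
\[
\theta\le\theta_1\le(1+\eps)\theta,\qquad\theta_{a+1}\le(1+\eps)^2\theta_a,\qquad\theta_A\ge P .
\]
Among the vertices of $T$ not covered by $E^\circ$, let $T_0$ contain those of level at most $\theta_1$. For $1\le a<A$, let $T_a$ contain those with level in $(\theta_a,\theta_{a+1}]$.

An edge $e\in X^\circ\setminus E^\circ$ has either $p(e)\le\theta_1$, or $\theta_a<g(e)\le p(e)\le\theta_{a+1}$ for some $a$. Thus $X^\circ\setminus E^\circ$ consists of a $T_0$-matching $X_0^\circ$ and, for each $a\ge1$, a perfect matching $X_a^\circ$ of $T_a$ whose savings all exceed $\theta_a$.

For $a\ge1$, compute a perfect matching $M_a$ of $T_a$ of minimum $d$-length. If $t\le\theta_a$, then $d(M_a)\le d(X_a^\circ)=d_t(X_a^\circ)$. If $t>\theta_a$, then $d_{(1+\eps)^2t}(M_a)=0$. Hence $X_*=E^\circ\cup\bigcup_{a\ge1}M_a$ satisfies
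\begin{align}
d_{(1+\eps)^2t}(X_*)&\le d_t(X^\circ\setminus X_0^\circ)&&(t\ge0),\label{eq:high1}\\
d_t(X_*)&\le d_t(X^\circ\setminus X_0^\circ)&&(0\le t\le\theta).\label{eq:high2}
\end{align}

\paragraph{Low levels.}
Let $\cF'$ consist of the unions of $X_*$ with a $T_0$-matching. We apply Lemma~\ref{lem:search} to the indices $j$ with $t_j<\theta$, using $L_j=10\theta/\eps$. By \eqref{eq:sums}, $\sum_jL_j/B_j\le20\eps^4\le\eps^2/4$.

Condition (a) holds for $X_*\cup X_0^\circ$ by \eqref{eq:high2}. For (b), a nonnegative combination of the $c_j$ satisfies the triangle inequality, so replacing two edges $ur$ and $vr$ by $uv$ never increases its cost. It thus suffices to find a minimum-cost perfect matching on whichever of $T_0$ and $T_0\cup\{r\}$ has even size.

It is enough to prove (c) for two $T_0$-matchings $X$ and $Y$. Adding $X_*$ leaves the differences unchanged and does not decrease the right sides. Every edge of $X\uplus Y$ has length and saving at most $\theta_1$. Every vertex of $T_0$ has degree two, so the edges decompose into cycles that avoid $r$ and closed walks that meet $r$ only at their ends.

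Divide each cycle or walk into consecutive \emph{blocks} with length in $[\theta_1/\eps,\ \theta_1/\eps+\theta_1)$, followed by a remainder shorter than $\theta_1/\eps$. In each block, \emph{mark} one edge of smallest saving. Deleting $r$ and the marked edges leaves components whose vertex sets partition $T_0$. Call an edge \emph{separating} if it joins two different sets of this partition. Every separating edge is marked.

For each set $U$ of the partition, define a $T_0$-matching $X_U$ as follows. Take the edges of $Y$ with both ends in $U\cup\{r\}$ and the edges of $X$ with no end in $U$. Then join each vertex of $T_0$ that is still uncovered to $r$. There are at most $n$ such matchings, and they do not depend on $j$.

Fix $j$, and write $c=c_j$ and $\sigma(e)=(g(e)-t_j)_+$. If a marked edge has $\sigma(e)>0$, then all savings in its block exceed $t_j$. The $c$-cost of the block then equals its length, which is at least $\theta_1/\eps\ge\sigma(e)/\eps$. Therefore
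\begin{equation}\label{eq:patch}
\sum_{e\text{ separating}}\sigma(e)\le\eps\bigl(c(X)+c(Y)\bigr).
\end{equation}

Let $\Delta_U=c(X_U)-c(X)$. A nonseparating edge $e$ affects just one of these differences, by $c(e)$ if it comes from $Y$ and by $-c(e)$ if it comes from $X$. Now let $e=uv$ be separating, with $u\in U$. It contributes $c(ur)$ to $\Delta_U$ if it comes from $Y$, and $c(vr)-c(e)$ if it comes from $X$. It contributes symmetrically to the set containing $v$. By \eqref{eq:dt}, $c(ur)+c(vr)=c(e)+\sigma(e)$. Hence
\[
\sum_U\Delta_U=c(Y)-c(X)+\sum_{e\text{ separating}}\sigma(e),
\]
and \eqref{eq:patch} gives the first inequality of (c).

The same description shows that $|\Delta_U|\le w_U$, where $w_U$ is the $c$-cost of the edges of $X\uplus Y$ meeting $U$, plus $\sigma(e)$ for each separating one. By \eqref{eq:patch},
\[
\sum_Uw_U\le2(1+\eps)\bigl(c(X)+c(Y)\bigr).
\]
The edges meeting $U$ lie within two blocks and one remainder, and at most two of them are separating. Thus $w_U\le3\theta_1/\eps+4\theta_1\le4\theta/\eps$. Multiplying the two bounds gives $\sum_U\Delta_U^2\le(10\theta/\eps)(c(X)+c(Y))$, which completes (c).

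\paragraph{Combining the two parts.}
Let $X\in\cF'$ be the result of the search. If $t<\theta$, then $t_{j(t)}<\theta$, so \eqref{eq:enough} applies. If $t\ge\theta$, then $(1+\eps)^2t\ge\theta_1$, so the $T_0$-matching in $X$ has $d_{(1+\eps)^2t}$-length zero. In this case \eqref{eq:high1} gives $d_{(1+\eps)^2t}(X)\le Z(t)$. This finishes the proof of Proposition~\ref{prop:profile}.\qed

\section{Approximation guarantees}\label{sec:main}

\subsection{Arbitrary speeds}

\begin{lemma}[Success of the allocation]\label{lem:success}
If $\tau\ge\OPT$, then at least one attempt for $\tau$ allocates all trips.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tree}, Proposition~\ref{prop:profile} lists a tree $F$ that approximates the profile $G$. By Lemma~\ref{lem:matching}, it then lists a matching $J$ for this tree that approximates $K$. The corresponding tour $H$ satisfies
\[
d_{t'}(H)\le(1+6\eps)\bigl(G(t)+K(t)\bigr)+4\eps P,\qquad t'=(1+\eps)^2t,
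\]
for all $t\ge0$. If $t<P$, then $t<P\le s_1\le S(t)$. Using this, $G(t)\le S(t)$ and \eqref{eq:K}, we obtain
\begin{equation}\label{eq:tour}
2d_{t'}(H)\le3G(t)+3t+\bigl(\tfrac18+45\eps\bigr)S(t)\qquad(0\le t<P).
\end{equation}

Suppose that, in the attempt for $H$, a trip of length $b$ cannot be allocated. Then $b>0$. Define $t$ by $b=3(1+\eps)^3t$, and let $\Lambda$ be the total length of the trips of length at least $b$.

Each such trip comes from a piece of length at least $b>3t'$. By Lemma~\ref{lem:savings}, these pieces have total length at most $2d_{t'}(H)$, and their clients have level above $t'$. In particular, $t<P$. Lemmas~\ref{lem:split} and~\ref{lem:tree} show that splitting them for capacity adds at most $\lambda S(t)$. By \eqref{eq:tour},
\[
\Lambda\le3G(t)+3t+\bigl(\tfrac18+\lambda+45\eps\bigr)S(t).
\]

On the other hand, every vehicle $i$ already has total length above $\rho s_i-b$, made up of trips of length at least $b$. We count the rejected trip as well, and use $3t\le b\le(3+10\eps)t$. This gives
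\begin{align*}
\Lambda\ \ge\ b+\sum_{i:\,s_i>t}(\rho s_i-b)
&\ge3t+3G(t)+(\rho-3-10\eps)S(t)\\
&=3G(t)+3t+\bigl(\tfrac18+\lambda+50\eps\bigr)S(t).
\end{align*}
Since $S(t)>0$, the two bounds contradict each other.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tsp}, \ref{thm:sd} and~\ref{thm:ud}]
Apply Lemma~\ref{lem:success} to a tentative makespan with $\OPT\le\tau\le(1+\eps)\OPT$. The algorithm returns a feasible solution with
\[
\ALG\le(1+\eps)\bigl(\tfrac{25}8+\lambda+60\eps\bigr)\OPT .
\]
For $\lambda=2$, no demand is split, while $\OPT$ is the split-delivery optimum. Rescaling $\eps$ gives the three statements. The running time is bounded in Section~\ref{sec:time}.
\end{proof}

\begin{remark}[Many fastest vehicles]\label{rem:many}
If $s_1=\dots=s_\nu$, one can obtain the factor $3+\lambda+2/(3\sqrt\nu)+\eps$. In Lemma~\ref{lem:matching}, define $\psi_i$ for all $i$, and use groups of $\nu$ consecutive vehicles starting from vehicle $1$. The expected absolute derivative of a group's sum is at most $\sqrt\nu$. So a group with largest speed $s$ has signs for which its sum is at most $s\sqrt\nu/3$ everywhere. For $t<s_1$, those largest speeds that exceed $t$ add up to at most $s_1+S(t)/\nu\le2S(t)/\nu$. We may therefore replace $K$ by $G/2+S/(3\sqrt\nu)$, and $1/8$ by $2/(3\sqrt\nu)$ in the rest of the argument.
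\end{remark}

\subsection{Equal speeds}
With equal speeds, one combination of two contracted distances is enough.

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Try the same tentative makespans, and consider one with $\OPT\le\tau\le(1+\eps)\OPT$. Scale the distances so that each optimal tour has length at most $1$. All levels are then at most $1$. Put
\[
\gamma=\frac79,\qquad W=\frac{5k/3}{k-1/2}=\frac53+\frac5{6k-3}.
\]
By Lemma~\ref{lem:route}, the optimal tours have total length at most $10k/9$ in the metric $d+\frac12d_\gamma$. The Christofides--Serdjukov algorithm in this metric gives a tour $H$ through all clients with
\begin{equation}\label{eq:equal}
d(H)+\tfrac12d_\gamma(H)\le\tfrac53k=(k-\tfrac12)W .
\end{equation}
Let $m=\lceil d(H)/W\rceil\le k$. Lay out $H$ by arc length on a circle of circumference $mW$, inserting the surplus length at the depot.

Extend the level function to this circle. It is zero on the inserted arc. Along an edge $uv$, it falls at rate $2$ from $p(u)$ to $g(uv)$, and then rises at rate $2$ to $p(v)$. The extension is $2$-Lipschitz and at most $1$. By \eqref{eq:dt}, the points of level above $\gamma$ have total measure $d_\gamma(H)$. By the Lipschitz property, the clients on an arc of length $\ell$ with ends $x$ and $y$ can be visited by a tour of length at most
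\begin{equation}\label{eq:arc}
\ell+\tfrac12\bigl(p(x)+p(y)\bigr).
\end{equation}

Place $m$ points on the circle at spacing $W$, with a uniformly random offset. Call a point \emph{high} if its level exceeds $\gamma$. By \eqref{eq:equal}, the expected number of high points is
\[
\frac{d_\gamma(H)}W\le2k-1-\frac{2d(H)}W<2(k-m)+1 .
\]
Some offset thus gives at most $2(k-m)$ high points. The high part of the circle is a union of $O(n)$ open arcs, so it suffices to test their endpoints modulo $W$.

Around each high point, remove the arc that extends $1/9$ to either side. By \eqref{eq:arc}, its clients have a tour of length at most $2/9+1=11/9$. Give these tours to $k-m$ vehicles, at most two to each. Each of these vehicles travels at most $22/9$.

The other $m$ vehicles take the remaining arcs between consecutive points. An end at a point that is not high contributes at most $\gamma/2$ to \eqref{eq:arc}. An end next to a high point contributes at most $1/2$, but it has also shortened the arc by $1/9$, and $1/2-1/9=\gamma/2$. Each of these vehicles therefore travels at most
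\[
W+\gamma=\frac{22}9+\frac5{6k-3}.
\]
Rescaling $\eps$ proves the first claim. For $k\ge34$, this value is below $2.4694$. For $k\le33$, the factor $5/2-1/k$ of \citet{FHK} is below $2.4697$. A sufficiently small $\eps$ gives the second claim.
\end{proof}

\section{Running time}\label{sec:time}
There are $O(\eps^{-1}\log(2n))$ tentative makespans. Each use of Proposition~\ref{prop:profile} has $O(\eps^{-1}\log(n/\eps))$ budgets. A tree guess contains at most $\eps^{-14}$ edges, and a matching guess contains $O(\eps^{-16}\log(1/\eps))$ edges and thresholds.

Since $c_j(X)/B_j\le n/\eps$, each local search takes $O(n\log(n/\eps))$ steps. A step computes one minimum spanning tree or minimum-cost perfect matching and evaluates at most $n$ candidates. The savings rule, capacity splitting and allocation are polynomial. The total time for Theorems~\ref{thm:tsp}--\ref{thm:ud} is therefore $(n+1)^{O(\eps^{-17})}$ times a polynomial in the input size. For small $\eps$, this is far above the $O(n^4k^3+nk^4)$ time of \citet{Li}. The algorithm of Theorem~\ref{thm:equal} needs only one Christofides--Serdjukov tour for each tentative makespan.

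\section{Conclusion}
Controlling one tour in all contracted metrics lowers the factor for HetTSP from $6$ to $25/8+\eps$. Split and unsplit deliveries add $1$ and $2$ to this factor. Our bound has the form $2\cdot\frac32+\frac18$, where $2$ comes from the savings rule and $\frac18$ from choosing one parity correction for all scales. We do not claim that either loss is necessary. It remains open whether arbitrary speeds admit the factor $5/2$, or the smaller factor obtained here for equal speeds.

\end{document}
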